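# A short proof of multiplicity for positive normalized solutions on metric graphs with nonlinear point defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Ji and Tao proved that, for $p\ne4$, every finite set $W$ of nonlinear point defects on a metric graph gives $2^{\#W}-1$ positive solutions of prescribed small or large mass, with known Morse indices and energy signs. We give a short self-contained proof. It constructs each solution directly at the prescribed mass by one contraction and obtains the indices by completing a square. For $p>4$, the same argument makes the mass threshold independent of $W$ and removes the degree assumption from their theorem on infinitely many solutions at every mass. A final section recovers their two main theorems for $p=4$.

## 1. Introduction

Let $\mathcal G$ be a connected metric graph with vertex set $V$, at most countably many edges, no loops and finite degrees $d_v$. Assume that all edges have length at least $\ell>0$. Half-lines and parallel edges are allowed. Fix $p>2$ and a nonempty, possibly infinite, set $V_0\subset V$. A *solution of mass $\mu$* is a pair $(u,\lambda)\in H^1(\mathcal G)\times\mathbb R$ with $\|u\|_2^2=\mu$ and

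$$
u''=\lambda u\ \text{ on each edge},\qquad \sum_{e\succ v}u_e'(v)=-\mathbf 1_{V_0}(v)|u(v)|^{p-2}u(v)\quad(v\in V).\tag{1}
$$

The sum is over the outgoing derivatives at $v$. The energy and the Hessian are

$$
E(u)=\frac12\|u'\|_2^2-\frac1p\sum_{v\in V_0}|u(v)|^p,\qquad
Q[h]=\|h'\|_2^2+\lambda\|h\|_2^2-(p-1)\sum_{v\in V_0}|u(v)|^{p-2}h(v)^2 .
$$

The *index* of a quadratic form is the supremum of the dimensions of the subspaces on which it is negative definite. Let $m(u)$ be the index of $Q$ on $H^1(\mathcal G)$, and let $\hat m(u)$ be its index on $\{h:\int uh=0\}$. Two solutions are *equivalent* if an automorphism of $\mathcal G$ preserving $V_0$ maps one to the other.

### Known results

Boni, Dovetta and Serra [2] studied ground states of (1) for $p<4$. The best multiplicity results that I know are those of He, Ji and Tao [5]. Their main theorem is the following.

**Theorem A** ([5, Theorem 1.1]). *Let $p\ne4$ and let $W\subset V_0$ be finite and nonempty. There is $\mu_W>0$, depending only on $p$, $\ell$, $\#W$ and $\max_W d_v$, with the following property. Let $0<\mu<\mu_W$ if $p>4$, and let $\mu>\mu_W$ if $p<4$. Then there are pairwise distinct positive solutions $(u,\lambda)$ of mass $\mu$, one for each nonempty $S\subset W$, with $\lambda>0$ and*

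$$
m(u)=\#S,\qquad
\begin{cases}E(u)>0,\quad \hat m(u)=\#S&\text{if }p>4,\\ E(u)<0,\quad \hat m(u)=\#S-1&\text{if }p<4.\end{cases}\tag{2}
$$

*Moreover, $\lambda\to\infty$ as $\mu\to0$ if $p>4$, and as $\mu\to\infty$ if $p<4$.*

When $V_0$ contains infinitely many vertices of uniformly bounded degree, they also obtain infinitely many inequivalent solutions in such mass ranges [5, Theorem 1.4], and at every mass if $p>4$ [5, Theorem 1.5].

Their proof is the only one I know. It reduces (1) to the vertices through a Dirichlet-to-Neumann operator and estimates two derivatives of that operator in the frequency. It then constructs differentiable branches of solutions, expands the mass and its derivative along each branch, and inverts the mass curves. The result at every mass needs a second fixed-point construction. For related constructions with the nonlinearity on the edges, see [3, 6].

### What is new

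Define the *peak set* of a positive solution with $\lambda>0$ as

$$\{v\in V:\ u(v)^{p-2}>\tfrac12d_v\sqrt\lambda\}.$$

It is determined by $u$, because $\lambda=u''/u$.

**Theorem 1.** *For $p\ne4$ there is $C\geq2$, depending only on $p$, with the following property. Let $S\subset V_0$ be finite and nonempty, let $\mu>0$, and put*

$$M=\sum_{v\in S}d_v^{\,p/(p-2)},\qquad t=(2\mu/M)^{(p-2)/(4-p)}.$$

*If*

$$t\ell\ge C+2\log M,\tag{3}$$

*then there is a positive solution of mass $\mu$ with peak set $S$ that satisfies (2) and $t^2/2\le\lambda\le2t^2$.*

Theorem A and [5, Theorem 1.4] follow at once. So does the next statement, which strengthens both Theorem A for $p>4$ and [5, Theorem 1.5].

**Corollary 2.** *Let $p>4$. There is $\mu_0=\mu_0(p,\ell)>0$ such that (3) holds whenever $\mu\le\mu_0(\#S)^{2/(p-2)}$. Consequently:*

1. *Theorem A holds with $\mu_W=\mu_0$ for every $W$.*
2. *If $V_0$ is infinite, then for every $\mu>0$ and every integer $n\ge(\mu/\mu_0)^{(p-2)/2}$ there is a positive solution of mass $\mu$ with $E>0$, $m=\hat m=n$ and $\lambda\ge\frac12\big(\frac n{2\mu}\big)^{2(p-2)/(p-4)}$. These solutions are pairwise inequivalent.*

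The proof of Theorem 1 uses no Dirichlet-to-Neumann operator, branch of solutions or mass curve. We apply the contraction principle to the Lagrangian, with the multiplier as an unknown. This idea comes from Ackermann and Weth [1], who glue normalized solutions in $\mathbb R^N$ under a nondegeneracy hypothesis. The observation that makes our proof short is that the Hessian of the Lagrangian is close in norm to

$$\begin{pmatrix}I-(p-1)P&z\\ z^*&0\end{pmatrix},$$

where $P$ is an orthogonal projection of rank $\#S$ and $z$ is an explicit vector. Its invertibility and its index are decided by one number, approximately $\frac{p-4}{8(p-2)}$, whatever $\mathcal G$ and $S$ are. This number plays the role of the slope condition in [4]. No result of the cited papers is used below.

## 2. Two standard lemmas

We write $(\cdot,\cdot)$ and $\|\cdot\|_2$ for the inner product and norm of $L^2$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for those of $H^1$, both on $\mathcal G$ and on $(0,\infty)$.

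**Lemma 3.** *Let $B$ be a bounded, invertible, self-adjoint operator on a real Hilbert space $X$, with $\|B^{-1}\|\le K$.*

*(a) Every self-adjoint $\tilde B$ with $\|\tilde B-B\|\le1/(2K)$ is invertible and has the same index as $B$.*

*(b) Let $F\in C^2(X)$ satisfy $\|F''(x)-B\|\le1/(2K)$ on the ball $\|x-x_0\|\le\rho$, and let $2K\|F'(x_0)\|\le\rho$. Then $F$ has exactly one critical point $x$ in this ball, and $\|x-x_0\|\le2K\|F'(x_0)\|$.*

*Proof.* (a) The Neumann series gives invertibility. By the spectral theorem, $X=X_-\oplus X_+$ with $\pm\langle Bx,x\rangle\ge\|x\|^2/K$ on $X_\pm$. The form of $\tilde B$ is still negative definite on $X_-$ and positive definite on $X_+$, so its index is $\dim X_-$.

(b) The map $x\mapsto x-B^{-1}F'(x)$ is $\frac12$-Lipschitz on the ball and moves the centre by at most $K\|F'(x_0)\|\le\rho/2$. Apply the contraction principle. ∎

**Lemma 4.** *If $u\ne0$ and $c\neq0$, the form $Q[h]+c\,\sigma\,(u,h)$ in the variables $(h,\sigma)\in H^1(\mathcal G)\times\mathbb R$ has index $\hat m(u)+1$.*

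*Proof.* Write $h=g+\tau u$ with $(u,g)=0$, and put $\tilde\sigma=2Q[g,u]+\tau Q[u]+c\|u\|_2^2\,\sigma$. In the linear coordinates $(g,\tau,\tilde\sigma)$ the form is $Q[g]+\tau\tilde\sigma$. Indices add over direct sums, and $\tau\tilde\sigma$ has index one. ∎

## 3. Proof of Theorem 1

In this section, the constants in $O(\cdot)$ depend only on $p$. Note that $M\ge\#S\ge1$.

### Step 1. Scaling

Let $t\mathcal G$ be $\mathcal G$ with all lengths multiplied by $t$. A solution $(U,\Lambda)$ on $t\mathcal G$ gives the solution

$$u(x)=t^{1/(p-2)}U(tx),\qquad\lambda=t^2\Lambda$$

on $\mathcal G$. This multiplies the mass by $t^{(4-p)/(p-2)}=2\mu/M$, the energy by $t^{p/(p-2)}$, and $Q$ by $t$. The peak set is unchanged.

We may therefore assume that all edges have length at least $L\ge C+2\log M$, and seek a solution of mass $M/2$ with $\lambda\in[\frac12,2]$. Put $\varepsilon=e^{-L/4}$. Then

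$$\varepsilon\le\varepsilon\sqrt M\le e^{-C/4},\tag{4}$$

which is as small as we wish when $C$ is large.

For functions on $V$ or on $S$, write $c\cdot \tilde c=\sum_v d_vc_v\tilde c_v$ and $|c|_d^2=c\cdot c$. At each end of an edge,

$$h(0)^2=-\int_0^1\big((1-x)h^2\big)'\,dx\le2\int_0^1(h^2+h'^2)\,dx .$$

Since $L\ge2$, summing over all ends gives

$$\sum_{v\in V}d_vh(v)^2\le2\|h\|^2.\tag{5}$$

### Step 2. An approximate critical point

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac12,\infty)$. Put

$$\phi(r)=\chi(r/L)e^{-r},\qquad\zeta(r)=\tfrac12(1+r)\phi(r).$$

Then $\phi(0)=1$, $\phi'(0)=-1$ and $\zeta'(0)=0$. Removing the cutoff changes $\phi$ and $\zeta$ by $O(Le^{-L/3})=O(\varepsilon)$ in $H^2(0,\infty)$. Computing with $e^{-r}$ and $\frac12(1+r)e^{-r}$, we find that $\phi-\phi''$ and $\zeta-\zeta''-\phi$ are $O(\varepsilon)$ in $L^2$, and that, up to errors $O(\varepsilon)$,

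$$\|\phi\|_2^2=\|\phi'\|_2^2=\tfrac12,\qquad\langle\zeta,\phi\rangle=\tfrac12,\qquad\|\zeta\|^2=\tfrac38.\tag{6}$$

For $c\in\mathbb R^S$ and smooth $\psi$ vanishing on $[L/2,\infty)$, define

$$c\otimes\psi=\sum_{v\in S}c_v\,\psi(\operatorname{dist}(\cdot,v)).$$

The open balls of radius $L/2$ about the vertices are disjoint stars. Hence $(c\otimes\psi,\tilde c\otimes\tilde\psi)=(c\cdot\tilde c)(\psi,\tilde\psi)$, and the same holds for the derivatives. Write $h_S$ for the restriction of $h\in H^1(\mathcal G)$ to $S$. Integration by parts gives

$$\langle c\otimes\psi,h\rangle=-\psi'(0)\,c\cdot h_S+(c\otimes(\psi-\psi''),h).$$

In particular,

$$\langle c\otimes\phi,h\rangle=c\cdot h_S+O(\varepsilon)|c|_d\|h\|,\tag{7}$$

$$\langle c\otimes\zeta,h\rangle=(c\otimes\phi,h)+O(\varepsilon)|c|_d\|h\|.\tag{8}$$

For $v\in S$ put $a_v=d_v^{1/(p-2)}$, so that $|a|_d^2=M$ and $a_v^{p-1}=d_va_v$. Our approximate solution is $w=a\otimes\phi$. On $H^1(\mathcal G)\times\mathbb R$, consider the Lagrangian

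$$F(u,s)=\frac12\|u\|^2-\frac1p\sum_{v\in V_0}u_+(v)^p+\frac{s}{2\sqrt M}\Big(\|u\|_2^2-\frac M2\Big),$$

where $u_+=\max\{u,0\}$. It is $C^2$ by (5) and the uniform continuity of $y\mapsto y_+^{p-2}$ on bounded sets. Since $\partial_uF(w,0)h=\langle w,h\rangle-a\cdot h_S$, formulas (6) and (7) give

$$\|F'(w,0)\|=O(\varepsilon\sqrt M).\tag{9}$$

### Step 3. The Hessian

Let $P$ be the orthogonal projection of $H^1(\mathcal G)$ onto $\{c\otimes\phi:c\in\mathbb R^S\}$. Define

$$A=I-(p-1)P,\qquad z=M^{-1/2}\,a\otimes\zeta,\qquad B(h,\sigma)=(Ah+\sigma z,\ \langle z,h\rangle).$$

Let $(u,s)$ be within distance $\rho\le1$ of $(w,0)$. The quadratic form of $F''(u,s)$, evaluated at $(h,\sigma)$, is

$$\|h\|^2+\frac s{\sqrt M}\|h\|_2^2-(p-1)\sum_{v\in V_0}u_+(v)^{p-2}h(v)^2+\frac{2\sigma}{\sqrt M}(u,h).\tag{10}$$

By (5), $u(v)/d_v^{1/(p-2)}$ is within $2\rho$ of $\mathbf 1_S(v)$. Thus, with $\theta=\min\{1,p-2\}$,

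$$u_+(v)^{p-2}=d_v\big(\mathbf 1_S(v)+O(\rho^\theta)\big)\qquad(v\in V).\tag{11}$$

By (5), (6) and (7),

$$\|Ph\|=\max_{|c|_d=1}\frac{\langle c\otimes\phi,h\rangle}{\|\phi\|}=|h_S|_d+O(\varepsilon)\|h\|.$$

Using (5) again, the sum over $V_0$ in (10) is therefore $\|Ph\|^2+O(\varepsilon+\rho^\theta)\|h\|^2$. The second term of (10) is $O(\rho)\|h\|^2$. In the last term, (8) gives $M^{-1/2}(u,h)=\langle z,h\rangle+O(\varepsilon+\rho)\|h\|$. Since $F''(u,s)$ and $B$ are self-adjoint, we conclude that

$$\|F''(u,s)-B\|=O(\varepsilon+\rho^\theta).\tag{12}$$

### Step 4. Completing the square

The operator $A$ has index $\#S$ and inverse $I-\frac{p-1}{p-2}P$. Also $Pz=M^{-1/2}\langle\zeta,\phi\rangle\|\phi\|^{-2}w$. By (6),

$$\kappa:=\langle A^{-1}z,z\rangle=\frac38-\frac{p-1}{p-2}\cdot\frac14+O(\varepsilon)=\frac{p-4}{8(p-2)}+O(\varepsilon).$$

With $g=h+\sigma A^{-1}z$, the quadratic form of $B$ is

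$$\langle Ah,h\rangle+2\sigma\langle z,h\rangle=\langle Ag,g\rangle-\kappa\sigma^2 .$$

The change of variables $(h,\sigma)\mapsto(g,\sigma)$ and its inverse have norm $O(1)$. As $p\ne4$, for $\varepsilon$ small in terms of $p$ we obtain $\|A^{-1}\|,\|B^{-1}\|\le K=K(p)$ and

$$\operatorname{index}B=\begin{cases}\#S+1&\text{if }p>4,\\ \#S&\text{if }p<4.\end{cases}\tag{13}$$

### Step 5. Conclusion

Choose $\rho$ small and then $C$ large, both in terms of $p$ only. By (4), (9) and (12), Lemma 3(b) gives a critical point $(u,s)$ of $F$ within distance $\rho$ of $(w,0)$. Put $\lambda=1+s/\sqrt M$, so that $|\lambda-1|\le\rho\le\frac12$. Then $\|u\|_2^2=M/2$ and

$$(u',h')+\lambda(u,h)=\sum_{v\in V_0}u_+(v)^{p-1}h(v)\qquad\text{for all }h\in H^1(\mathcal G).\tag{14}$$

*Positivity and peak set.* Taking $h=\min\{u,0\}$ shows that $u\ge0$, so $(u,\lambda)$ solves (1). At a zero of $u$, the outgoing derivatives are nonnegative and sum to zero. They therefore all vanish, and $u''=\lambda u$ forces $u=0$ nearby. The zero set is thus open and closed. Since $\mathcal G$ is connected and $u\ne0$, it is empty. By (11), the peak set is $S$.

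*Indices.* By (10), the form of $F''(u,s)$ is $Q[h]+2M^{-1/2}\sigma\,(u,h)$. Lemmas 3(a) and 4 show that $\hat m(u)+1$ equals the index in (13). Setting $\sigma=0$ shows that the operator of $Q$ is within $1/(2K)$ of $A$, so $m(u)=\#S$.

*Energy.* By (6), $\|u'\|_2^2/M=\frac12+O(\varepsilon+\rho)$. Taking $h=u$ in (14), we get

$$\frac{E(u)}M=\Big(\frac12-\frac1p\Big)\frac{\|u'\|_2^2}M-\frac\lambda{2p}=\frac{p-4}{4p}+O(\varepsilon+\rho),$$

which has the sign of $p-4$. This proves Theorem 1. ∎

## 4. The multiplicity theorems

Solutions with different peak sets are distinct. Equivalent solutions have peak sets of the same cardinality and diameter.

**Proof of Theorem A.** For nonempty $S\subset W$ we have $1\le M\le\#W\,(\max_Wd_v)^{p/(p-2)}$. Uniformly for $M$ in this interval, $t\to\infty$ as $\mu\to0$ if $p>4$, and as $\mu\to\infty$ if $p<4$. Hence (3) holds for all these $S$ beyond a threshold $\mu_W$ with the stated dependence. Theorem 1 gives the solutions, and $\lambda\ge t^2/2\to\infty$. ∎

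Suppose that infinitely many vertices of $V_0$ have degree at most $D$. Balls contain finitely many vertices, so among these vertices there are infinitely many pairs $S$ with distinct diameters. All have $M\le2D^{p/(p-2)}$. The same argument then gives infinitely many inequivalent solutions satisfying (2) with $\#S=2$. The threshold depends only on $p,\ell,D$, and $\lambda\to\infty$ uniformly. This is [5, Theorem 1.4].

**Proof of Corollary 2.** Put $\beta=(p-2)/(p-4)$ and $\mu_0=\frac12(\ell/(C+2))^{1/\beta}$. Since $2/(p-2)=1-1/\beta$ and $\#S\le M$, the hypothesis gives $\mu\le\mu_0M^{1-1/\beta}$. Hence

$$t\ell=\ell\Big(\frac M{2\mu}\Big)^\beta\ge(C+2)M\ge C+2\log M .$$

Assertion 1 follows. For assertion 2, apply Theorem 1 to any $S\subset V_0$ with $\#S=n$. ∎

**Remark.** The logarithm in (3) is necessary. Let $\mathcal G$ be a star with centre $v$ and $D$ edges of length $\ell$, and let $V_0=V$. At a leaf $y$, a positive solution has negative outgoing derivative, so $u(v)<u(y)\cosh(\ell\sqrt\lambda)$. If the peak set is $\{v\}$, then $u(v)^{p-2}>D\,u(y)^{p-2}$. Therefore $\ell\sqrt\lambda>\frac{\log D}{p-2}=\frac1p\log M$.

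## 5. A supplement: the critical exponent

This section is not needed for the results above. Let $p=4$, and suppose that $\mathcal G$ has no parallel edges and has at least one bounded edge. Fix integers $k\ge1$ and $q\ge3$, and a number $\ell_+\ge\ell$. Call $S\subset V_0$ *admissible* if:

- it consists of $k$ vertices of degree $q$, no two of which are adjacent or have a common neighbour;
- all their neighbours have degree at least $3$;
- all bounded edges at $S$ have length at most $\ell_+$.

Then $M=kq^2$.

**Theorem 5.** *There is $\eta=\eta(k,q,\ell,\ell_+)\in(0,1)$ with the following property. For every admissible $S$ and every $\mu\in(M/2-\eta,M/2)$, there is a positive solution of mass $\mu$ with peak set $S$ and*

$$E(u)>0,\qquad m(u)=k,\qquad\hat m(u)=k-1,\qquad e^{-2\ell_+\sqrt\lambda}\le M/2-\mu .$$

Letting $S$ range over the $k$-element subsets of the set $W$ in [5, Theorem 1.6] gives that theorem. For $k\ge2$, fixing $k-1$ vertices and sending the last to infinity gives [5, Theorem 1.7].

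*Proof.* At $p=4$ scaling preserves the mass, so we follow a branch, as in [5]. All estimates below are for $t\to\infty$, and are uniform for given $k,q,\ell,\ell_+$.

*The branch.* The estimates of Steps 2 and 3 hold for $p=4$ on $t\mathcal G$, with $L=t\ell$. Apply Lemma 3 to $F(\cdot,0)$ and $A$. For a fixed small $\rho$ and all large $t$, it gives a unique critical point $U_t$ within distance $\rho$ of $w$, and $\|U_t-w\|=o(1)$. As in Step 5, $(U_t,1)$ is a positive solution with peak set $S$, and its Hessian is invertible with index $k$.

Scaling back gives a solution $(u_t,t^2)$ on $\mathcal G$, of mass $\nu(t)=M/2+o(1)$. The implicit function theorem continues each $u_{t_0}$ to a local $C^1$ curve of solutions with multiplier $t^2$. Both $w$ and the norm of $H^1(t\mathcal G)$, pulled back to $\mathcal G$, depend continuously on $t$. So the rescaled curve stays in the uniqueness ball for $t$ near $t_0$. Hence $t\mapsto u_t$ is $C^1$.

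*The energy.* Let $L_e$ denote the edge lengths in $t\mathcal G$, and put $\delta^2=\sum e^{-2L_e}$, summed over the bounded edges at $S$. There is at least one such edge, by connectedness, so $e^{-2t\ell_+}\le\delta^2\le kqe^{-2t\ell}$. We claim that

$$\mathcal E(t):=E(U_t)\asymp t\delta^2,\tag{15}$$

meaning that the ratio lies between two positive constants.

Suppose that $U_t$ has end values $\alpha,\beta$ on a bounded edge $e$. Its outgoing derivative at the first end is $\beta/\sinh L_e-\alpha\coth L_e$. The function $U_t'^2-U_t^2$ is constant on $e$, with value

$$J_e=\frac{\alpha^2+\beta^2-2\alpha\beta\cosh L_e}{\sinh^2L_e}.$$

On a half-line, the outgoing derivative is $-\alpha$ and the constant is $0$. Testing the equation with $U_t$ gives

$$4\mathcal E(t)=\|U_t'\|_2^2-\|U_t\|_2^2=\sum_{e\text{ bounded}}L_eJ_e .$$

On $S$ we have $U_t=\sqrt q+o(1)$. Let $g$ be the function on $V$ equal to $U_t$ off $S$ and to $0$ on $S$. By (5), $|g|_d=o(1)$. If an edge $e$ joins $y$ to some $v\in S$, it is unique, and we put $b(y)=U_t(v)/(d_y\sinh L_e)$. Put $b=0$ elsewhere. The vertex conditions off $S$ give

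$$|g(y)-b(y)|\le o(1)\Big(g(y)+\frac1{d_y}\sum_{y'\sim y}g(y')\Big),$$

where the sum is over the neighbours of $y$. By Cauchy–Schwarz, $|g-b|_d=o(1)|g|_d$. Since $|b|_d=O(\delta)$, we get $|g|_d=O(\delta)$ and $|g-b|_d=o(\delta)$.

On each of the at most $kq$ edges joining $S$ to a neighbour $y$, we therefore have $\alpha=\sqrt q+o(1)$ and $\beta=2\sqrt q\,e^{-L_e}/d_y+o(\delta)$. Thus

$$J_e=4q(1-2/d_y)e^{-2L_e}+o(\delta^2),\qquad t\ell\le L_e\le t\ell_+ .$$

On the other bounded edges, $L_e|J_e|\le(\alpha^2+\beta^2)L_e/(\cosh L_e-1)$. Their total contribution is $o(1)|g|_d^2=o(\delta^2)$. Since $d_y\ge3$, this proves (15).

*The mass.* We have $E(u_t)=t^2\mathcal E(t)$, and the equation gives $\frac d{dt}E(u_t)=-\frac12t^2\nu'(t)$. So $\nu'=-2\mathcal E'-4\mathcal E/t$. Integrate, using (15) and $\int_t^\infty\delta(\tau)^2d\tau\le\delta(t)^2/(2\ell)$. For all $t\ge T=T(k,q,\ell,\ell_+)$, we obtain $\mathcal E(t)>0$ and

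$$\frac M2-\nu(t)=2\mathcal E(t)-4\int_t^\infty\frac{\mathcal E(\tau)}\tau\,d\tau=2\mathcal E(t)+O(\delta^2)\ge\delta^2\ge e^{-2t\ell_+}.$$

Put $\eta=e^{-2T\ell_+}$. If $M/2-\eta<\mu<M/2$, then $\nu(T)<\mu$, and there is a first $t>T$ with $\nu(t)=\mu$. At this point $\nu'(t)\ge0$. It remains to compute $\hat m(u_t)$.

*The constrained index.* Differentiating the equation in $t$ gives $Q[\dot u_t,h]=-2t(u_t,h)$. In particular $Q[\dot u_t]=-t\nu'(t)$, and so

$$Q[h]-4t\sigma\,(u_t,h)=Q[h+\sigma\dot u_t]+t\nu'(t)\sigma^2 .$$

The right side has index $k$. By Lemma 4, $\hat m(u_t)=k-1$. ∎

The exact count in [5, Proposition 1.2] and the results in the appendices of [5] are separate statements and are not reproved here.
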